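\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PP}{\ensuremath{\mathsf{P}}}
\newcommand{\NL}{\ensuremath{\mathsf{NL}}}
\newcommand{\Pspace}{\ensuremath{\mathsf{Pspace}}}
\newcommand{\QCSP}{\ensuremath{\mathrm{QCSP}}}
\newcommand{\reach}{\rightsquigarrow}
\renewcommand{\phi}{\varphi}

\title{A Short Proof of the QCSP Dichotomy for Reflexive Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the dichotomy of Larose, Markovi\'c, Martin, Paulusma, Smith and \v{Z}ivn\'y for the Quantified Constraint Satisfaction Problem on a reflexive tournament~$H$: the problem $\QCSP(H)$ is in \NL\ when the initial and final strongly connected components of $H$ are single vertices, and is \NP-hard in all other cases. Hardness comes directly from graph colouring, through a smallest non-trivial quotient of one of these two components. With one more definable relation, the argument shows that all the hard cases are \Pspace-complete, which those authors left open.
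\end{abstract}

\section{Introduction}

An instance of the \emph{Quantified Constraint Satisfaction Problem} $\QCSP(B)$ is a conjunction of atoms preceded by universal and existential quantifiers, and the task is to evaluate it on a fixed finite structure~$B$. Forbidding universal quantifiers gives the \emph{Constraint Satisfaction Problem}, which for every $B$ is in \PP\ or \NP-complete \cite{Bu17,Zh20}. The QCSP always lies in \Pspace, but it takes on further complexities \cite{ZM20}, and so even an \NP-hardness result leaves much undetermined.

Tournaments are among the templates for which classifications exist. Without loops, the QCSP is in \PP, \NP-complete or \Pspace-complete \cite{DMM17}. With a loop at every vertex, the retraction problem was classified through the work of Larose \cite{La06}, and the surjective homomorphism problem by Larose, Martin and Paulusma \cite{LMP19}. Larose, Markovi\'c, Martin, Paulusma, Smith and \v{Z}ivn\'y \cite{LMMPSZ} then proved that the QCSP on a reflexive tournament is in \NL\ if both extreme strongly connected components are single vertices, and \NP-hard if not. We reprove their theorem and strengthen its second half; see Table~\ref{t-context}.

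\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Problem & In \NL\ when & In the remaining cases \\
\hline
Retraction & $H$ is transitive & \NP-complete \cite{La06,LMP19} \\
Surjective CSP & $H$ is transitive & \NP-complete \cite{LMP19} \\
QCSP & $H$ has a source and a sink & \NP-hard \cite{LMMPSZ}; \Pspace-complete (\textbf{here}) \\
\hline
\end{tabular}
\caption{Homomorphism problems over a reflexive tournament $H$.}
\label{t-context}
\end{table}

The hardness proof in \cite{LMMPSZ}, the only one we know of, starts from a small \emph{retract} of the tournament. A polymorphism may carry this retract to a copy onto which there is no retraction. Controlling such copies takes a cylindrical gadget, an induction along chains of subtournaments and eight reductions. These reductions start from retraction problems, whose hardness rests in turn on \cite{La06}.

We use a smallest \emph{quotient} $P$ of the initial component instead. The map onto $P$ is unique up to an automorphism of $P$, so there are no copies to control. Seen through this map, every surjective polymorphism depends on just one argument. Hence the relation ``$x$ and $y$ have different images in $P$'' is definable, and it expresses graph colouring. The argument is the same whether or not the tournament is strongly connected.

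Several ingredients have earlier sources. Lemma~\ref{l-define} is a case of the Galois correspondence of B\"orner, Bulatov, Chen, Jeavons and Krokhin \cite{BBCJK}. Lemma~\ref{l-unary} is a form of the uniqueness in Gallai's modular decomposition \cite{Ga67}. Lemma~\ref{l-power} adapts the proof in \cite{LMP19} that the polymorphisms of an endo-trivial reflexive digraph are essentially unary. That surjective polymorphisms preserve the initial component, and that one can pass from an arbitrary vertex to an in-neighbour in that component, are both used in \cite{LMMPSZ}. The criterion in Section~\ref{s-nl} is that of Aspvall, Plass and Tarjan \cite{APT79} for quantified 2-SAT, restricted to implications. We prove all of these in the form we need. The only results taken on trust are the three stated at the end of Section~\ref{s-pre}.

In Section~\ref{s-hard} we treat the hard cases, and in Section~\ref{s-nl} the cases in \NL. In Section~\ref{s-final} we assemble the dichotomy. A reader who wants only the theorem of \cite{LMMPSZ} may skip Section~\ref{s-pspace}.

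\section{Preliminaries}\label{s-pre}

All digraphs are finite and non-empty, and we use one letter for a digraph and its vertex set. We write $x\to y$ if $(x,y)$ is an edge. In a \emph{reflexive tournament} every vertex has a loop, and distinct vertices are joined in exactly one direction. Thus $x\to y\to x$ holds if and only if $x=y$. Let $N(x)=\{y: y\to x\}$, a set that contains~$x$. It follows that
\begin{equation}\label{e-N}
N(x)=N(y) \quad\text{implies}\quad x=y.
\end{equation}
A \emph{source} has an edge to every vertex and a \emph{sink} has an edge from every vertex. A strongly connected reflexive tournament with more than one vertex has neither. The strongly connected components (\emph{components}, for short) of a reflexive tournament $H$ can be listed as $H_1\Rightarrow\cdots\Rightarrow H_n$, where all edges between $H_i$ and $H_j$ leave $H_i$ when $i<j$. We call $H_1$ \emph{initial} and $H_n$ \emph{final}.

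A \emph{homomorphism} is an edge-preserving map. If $g$ is a homomorphism between reflexive tournaments and $g(x)\neq g(y)$, then
\begin{equation}\label{e-reflect}
x\to y \quad\text{if and only if}\quad g(x)\to g(y),
\end{equation}
since $y\to x$ and $g(x)\to g(y)$ together would force $g(x)=g(y)$. So a surjective $g$ is also surjective on edges, and a bijective $g$ is an isomorphism.

A \emph{module} of a reflexive tournament is a non-empty set $M$ such that each vertex outside $M$ has edges to all of $M$ or edges from all of $M$. By \eqref{e-reflect}, the non-empty fibres of $g$ are modules. Conversely, sending a module $M$ to one of its vertices and fixing everything else is a homomorphism onto a subtournament; we call this \emph{contracting}~$M$.

The power $H^k$ has an edge $\bar x\to\bar y$ when $x_j\to y_j$ for all $j$. If $H$ is reflexive and strongly connected then so is $H^k$, as one can move one coordinate at a time. A \emph{polymorphism} of $H$ is a homomorphism $f\colon H^k\to H$. It \emph{preserves} a binary relation $R$ if $(f(\bar x),f(\bar y))\in R$ whenever $(x_j,y_j)\in R$ for all~$j$.

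By a \emph{formula} we mean one built from atoms $E(x,y)$, read as $x\to y$, by means of $\wedge$, $\exists$ and $\forall$. A relation is \emph{definable} in $H$ if such a formula defines it. In a reflexive tournament, equality is defined by $E(x,y)\wedge E(y,x)$. The problem $\QCSP(H)$ asks whether a given prenex sentence of this kind is true in $H$; dummy variables can make the prefix alternate, if desired. When proving hardness we may use non-prenex sentences, with atoms for finitely many definable relations. Indeed, substituting the definitions and moving the quantifiers to the front takes polynomial time.

\begin{lemma}[\cite{BBCJK}]\label{l-define}
Let $H$ be a reflexive tournament. A non-empty relation $R\subseteq H^2$ that is preserved by all surjective polymorphisms of $H$ is definable in $H$.
\end{lemma}
\begin{proof}
Let $m=|H|+2$, and let $J$ be the set of all $\bar a\in H^m$ with $(a_1,a_2)\in R$. Consider the power $H^J$, whose coordinates are indexed by $J$. For $1\le \ell\le m$, let $u_\ell$ be its vertex with entry $a_\ell$ in coordinate $\bar a$. Let $\psi(x_1,\dots,x_m)$ say that some homomorphism $f\colon H^J\to H$ has $f(u_\ell)=x_\ell$ for all $\ell$. This is a formula, with an existential variable for each vertex of $H^J$, an atom for each edge, and $m$ equalities. We claim that $\forall x_3\cdots\forall x_m\,\psi$ defines~$R$.

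If $(a_1,a_2)\in R$ and $a_3,\dots,a_m$ are arbitrary, then projection to coordinate $\bar a$ witnesses $\psi(\bar a)$. Conversely, suppose $(a_1,a_2)$ satisfies the formula, and let $a_3,\dots,a_m$ list $H$. A witness $f$ for $\psi(\bar a)$ is then a surjective polymorphism. The pair $(u_1,u_2)$ is in $R$ in every coordinate, so $(a_1,a_2)=(f(u_1),f(u_2))\in R$.
\end{proof}

We quote three results from complexity theory. The third is used only in Section~\ref{s-pspace}.
\begin{itemize}
\item[(A)] For each $c\ge 3$, deciding whether a graph is $c$-colourable is \NP-complete \cite{GJ79}.
\item[(B)] \NL\ is closed under complement \cite{Im88,Sz88}.
\item[(C)] For each finite set $K$ with $|K|\ge 3$, the problem $\QCSP(K;\neq)$, in which the variables range over $K$ and the atoms are disequalities, is \Pspace-complete \cite[Section~5]{BBCJK}.
\end{itemize}

\section{The Proof of the Hard Cases of the Dichotomy}\label{s-hard}

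Throughout this section, $H$ is a reflexive tournament whose initial component $S$ has more than one vertex. We allow $S=H$. We first describe the homomorphisms from powers of $S$ to a smallest quotient of $S$. This gives \NP-hardness in Corollary~\ref{c-np} and \Pspace-hardness in Proposition~\ref{p-pspace}.

\subsection{A smallest quotient}

Among all surjective homomorphisms from $S$ onto reflexive tournaments with at least two vertices, fix one,
\[
\pi\colon S\to P,
\]
with $|P|$ minimum. The identity shows that there is one to choose. As an image of $S$, the tournament $P$ is strongly connected. So $P$ has no source and no sink, and in particular $|P|\ge 3$.

\begin{lemma}\label{l-unary}
Every non-constant homomorphism $g\colon S\to P$ equals $\alpha\circ\pi$ for some automorphism $\alpha$ of~$P$.
\end{lemma}
\begin{proof}
Let $M$ be a non-empty fibre of $g$, so that $M$ is a module and $M\ne S$. For each $v\in S\setminus M$, the vertex $\pi(v)$ has edges to all of $\pi(M)$ or from all of $\pi(M)$. This shows that $\pi(M)$ is a module of $P$. It also shows that $\pi(M)\neq P$, since $P$ has no source or sink. Contracting $\pi(M)$ therefore leaves at least two vertices, and the minimality of $P$ gives $|\pi(M)|=1$.

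So the partition of $S$ into fibres of $g$ refines the partition into fibres of $\pi$. The former has at most $|P|$ classes and the latter exactly $|P|$, so they coincide. Hence $g=\alpha\circ\pi$ for a permutation $\alpha$ of $P$. As $\pi$ is surjective on edges, $\alpha$ is a homomorphism, and thus an automorphism.
\end{proof}

\begin{lemma}\label{l-power}
For every non-constant homomorphism $g\colon S^k\to P$ there are an index $i$ and an automorphism $\alpha$ of $P$ such that $g(\bar x)=\alpha(\pi(x_i))$ for all $\bar x\in S^k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l-unary} we may assume $k\ge2$. The map $g$ depends on some coordinate, say the first. For $\bar a\in S^{k-1}$ put $g_{\bar a}(x)=g(x,\bar a)$. Each $g_{\bar a}$ is a homomorphism from $S$ to $P$, because $\bar a$ has a loop, and at least one of them is non-constant. As $S^{k-1}$ is strongly connected, by Lemma~\ref{l-unary} it is enough to prove that if $g_{\bar a}=\alpha\circ\pi$ for an automorphism $\alpha$, and $\bar a\to\bar b$, then $g_{\bar b}=g_{\bar a}$.

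We have $g_{\bar a}(x)\to g_{\bar b}(y)$ whenever $x\to y$. Since $g_{\bar a}$ is surjective, taking $x=y$ shows that a constant $g_{\bar b}$ would have a sink as its value. So $g_{\bar b}=\beta\circ\pi$ for an automorphism $\beta$. As $\pi$ is surjective on edges, $\alpha(p)\to\beta(q)$ whenever $p\to q$ in $P$. In other words, for all $q\in P$,
\[
N(\alpha(q))=\alpha(N(q))\subseteq N(\beta(q)).
\]
Both ends have $|N(q)|$ elements, so they are equal. By \eqref{e-N}, $\alpha(q)=\beta(q)$.
\end{proof}

\subsection{Surjective polymorphisms and NP-hardness}

Every vertex of $H$ has an in-neighbour in $S$, and no edge enters $S$ from outside.

\begin{lemma}\label{l-surj}
Let $f\colon H^k\to H$ be a surjective polymorphism. Then $f(S^k)\subseteq S$, and there are an index $i$ and an automorphism $\alpha$ of $P$ such that
\[
\pi(f(\bar x))=\alpha(\pi(x_i))\qquad\text{for all }\bar x\in S^k.
\]
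\end{lemma}
\begin{proof}
Given $s\in S$, choose $\bar z\in H^k$ with $f(\bar z)=s$, and then $\bar x\in S^k$ with $\bar x\to\bar z$. We get $f(\bar x)\to s$. So every vertex of $S$ has an in-neighbour in $f(S^k)$.

In particular $f(S^k)$ meets $S$. It lies within one component because $S^k$ is strongly connected, so $f(S^k)\subseteq S$. If $\pi\circ f$ had a constant value $p$ on $S^k$, we would have $p\to\pi(s)$ for all $s\in S$, and $p$ would be a source of $P$. Hence Lemma~\ref{l-power} applies to the restriction of $\pi\circ f$ to $S^k$.
\end{proof}

\begin{corollary}\label{c-np}
The relation $D=\{(x,y)\in S^2:\pi(x)\ne\pi(y)\}$ is definable in $H$, and $\QCSP(H)$ is \NP-hard.
\end{corollary}
\begin{proof}
By Lemma~\ref{l-surj} every surjective polymorphism preserves $D$, so $D$ is definable by Lemma~\ref{l-define}. A graph $G$ with vertices $v_1,\dots,v_m$ is $|P|$-colourable if and only if
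\[
H\models\exists v_1\cdots\exists v_m\bigwedge_{v_av_b\in E(G)}D(v_a,v_b).
\]
Since $|P|\ge3$, hardness follows from (A).
\end{proof}

\subsection{From NP-hardness to Pspace-hardness}\label{s-pspace}

To reduce from quantified colouring we must simulate a universal choice of colour, although a universal variable may take a value outside $S$. We arrange that every vertex of $H$ permits at least one colour, and that every colour is the only one permitted by some vertex.

The colours will be the \emph{kings} of $P$, that is, the vertices $p$ for which $N(p)$ is minimal under inclusion among the sets $N(q)$, $q\in P$. Let $K$ be the set of kings. It is non-empty and invariant under the automorphisms of $P$. The next fact is classical (see \cite{Ma80}).

\begin{lemma}\label{l-kings}
$|K|\ge3$.
\end{lemma}
\begin{proof}
Let $r\in K$. As $P$ has no source, some $q\in P$ has $r\notin N(q)$. Take $p\in K$ with $N(p)\subseteq N(q)$. Then $r\notin N(p)$, so $r$ is not a source of the subtournament on $K$. But every reflexive tournament on one or two vertices has a source.
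\end{proof}

For $z\in H$ put
\[
I(z)=\{\pi(x):x\in S,\ x\to z\}\qquad\text{and}\qquad L(z)=\{p\in K:N(p)\subseteq I(z)\}.
\]
If $z\in S$ then $I(z)=N(\pi(z))$, because $\pi$ is a surjective homomorphism satisfying \eqref{e-reflect} and $z$ has a loop. If $z\notin S$ then $I(z)=P$. From the definition of a king and \eqref{e-N} we obtain:
\begin{equation}\label{e-lists}
\text{$L(z)\neq\emptyset$ for all $z\in H$, and $L(z)=\{p\}$ whenever $p\in K$ and $z\in\pi^{-1}(p)$.}
\end{equation}

\begin{lemma}\label{l-choice}
The relation $C=\{(y,z)\in S\times H:\pi(y)\in L(z)\}$ is definable in $H$.
\end{lemma}
\begin{proof}
The relation is non-empty by \eqref{e-lists}. Let $f$ be a $k$-ary surjective polymorphism, with $i$ and $\alpha$ as in Lemma~\ref{l-surj}. We first show that
\[
\alpha(I(z_i))\subseteq I(f(\bar z))\qquad\text{for all }\bar z\in H^k.
\]
Any $x_i\in S$ with $x_i\to z_i$ extends to a tuple $\bar x\in S^k$ with $\bar x\to\bar z$. Then $f(\bar x)\in S$ and $f(\bar x)\to f(\bar z)$, so $\alpha(\pi(x_i))=\pi(f(\bar x))\in I(f(\bar z))$, as required.

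Now suppose $(y_j,z_j)\in C$ for all $j$. Then $f(\bar y)\in S$, the vertex $\pi(f(\bar y))=\alpha(\pi(y_i))$ is a king, and
\[
N(\pi(f(\bar y)))=\alpha(N(\pi(y_i)))\subseteq\alpha(I(z_i))\subseteq I(f(\bar z)).
\]
So $f$ preserves $C$, and Lemma~\ref{l-define} applies.
\end{proof}

\begin{proposition}\label{p-pspace}
$\QCSP(H)$ is \Pspace-hard.
\end{proposition}
\begin{proof}
We reduce from $\QCSP(K;\ne)$, which is \Pspace-hard by Lemma~\ref{l-kings} and (C). Translate each subformula $\chi$ of an instance to a formula $\chi^*$ as follows. In the quantifier-free part, replace each atom $v\ne w$ by $D(v,w)$. For $Q\in\{\exists,\forall\}$, using a new variable $z$, set
\[
(Qv\,\chi)^*\;=\;Qz\,\exists v\,\bigl(C(v,z)\wedge\chi^*\bigr).
\]
This takes polynomial time. We show by induction that, for every assignment $\sigma$ of the free variables into $\pi^{-1}(K)$, the formula $\chi^*$ holds in $H$ under $\sigma$ if and only if $\chi$ holds in $K$ under $\pi\circ\sigma$. The case in which $\chi$ is the whole instance then proves the proposition.

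For the quantifier-free part the claim is the definition of $D$. For $Qv\,\chi$, let $W\subseteq K$ be the set of values of $v$ that make $\chi$ true under $\pi\circ\sigma$. The atom $C(v,z)$ says that $v\in\pi^{-1}(L(z))$. So, by the inductive hypothesis, $\exists v\,(C(v,z)\wedge\chi^*)$ holds exactly when $L(z)$ meets $W$. By \eqref{e-lists}, this happens for some $z$ if and only if $W\neq\emptyset$, and for all $z$ if and only if $W=K$.
\end{proof}

\section{The Proof of the NL Cases of the Dichotomy}\label{s-nl}

We view an instance $\phi$ as the usual game: the variables receive values in the order of the prefix, and the existential player wins if all atoms end up true. Let $G_\phi$ be the digraph on the variables with an edge $(u,v)$ for each atom $E(u,v)$. Write $u\reach v$ if $G_\phi$ has a directed path, possibly of length zero, from $u$ to $v$.

\begin{lemma}\label{l-criterion}
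Let $H$ be a reflexive tournament with a source $s$ and a sink $t\ne s$. An instance $\phi$ is false in $H$ if and only if it has a universal variable $x$ and a variable $y\neq x$ such that
\begin{itemize}
\item[\textup{(i)}] $y$ is universal and $x\reach y$, or
\item[\textup{(ii)}] $y$ is quantified before $x$ and $x\reach y\reach x$.
\end{itemize}
\end{lemma}
\begin{proof}
There is no directed path from $t$ to $s$ in $H$. In case (i) the universal player therefore wins by playing $t$ for $x$ and $s$ for $y$. In case (ii) he wins by playing $x$ in a component of $H$ that does not contain the value of $y$.

Suppose neither case occurs. Then each component of $G_\phi$ has at most one universal variable, and that variable is quantified before the rest of its component. The existential player assigns a variable $v$ as follows. If the component of $v$ has a universal variable, she copies its value. Otherwise she plays $t$ if $v$ is reachable from a universal variable, and $s$ if it is not.

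Consider an atom $E(u,v)$. If $u$ is not reachable from a universal variable, then $u$ has value $s$ and the atom holds. So let $x\reach u$ with $x$ universal. If the component of $v$ has no universal variable, then $v$ has value $t$ and the atom holds. If it has one, that variable is reachable from $x$, and so equals $x$ because (i) fails. Then $u$ and $v$ both lie in the component of $x$ and have the same value, and the atom holds by reflexivity.
\end{proof}

\begin{corollary}\label{c-nl}
If a reflexive tournament $H$ has a source and a sink, then $\QCSP(H)$ is in \NL.
\end{corollary}
\begin{proof}
If $|H|=1$, every instance is true. Otherwise the source and the sink differ. By Lemma~\ref{l-criterion}, falsity can be verified in \NL\ by guessing $x$, $y$ and at most two paths. Now apply (B).
\end{proof}

\section{Final result and remarks}\label{s-final}

Combining the last two sections gives the theorem of \cite{LMMPSZ}, with the exact complexity of its hard cases.

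\begin{theorem}\label{t-main}
For a reflexive tournament $H$ with components $H_1\Rightarrow\cdots\Rightarrow H_n$, the problem $\QCSP(H)$ belongs to \NL\ when $|H_1|=|H_n|=1$. In every other case it is \NP-hard, and indeed \Pspace-complete.
\end{theorem}
\begin{proof}
If $|H_1|=|H_n|=1$, then $H$ has a source and a sink, and Corollary~\ref{c-nl} applies. Otherwise we may assume $|H_1|>1$, since reversing all edges of $H$ and all atoms of an instance preserves truth and exchanges the initial and final components. Corollary~\ref{c-np} gives \NP-hardness and Proposition~\ref{p-pspace} gives \Pspace-hardness. Membership in \Pspace\ follows by evaluating the quantifiers recursively.
\end{proof}

Thus, in contrast to the irreflexive case \cite{DMM17}, no reflexive tournament has an \NP-complete QCSP unless $\NP=\Pspace$.

Two further classes are proposed in \cite{LMMPSZ}: reflexive semicomplete digraphs, and tournaments with loops at only some vertices. Our argument does not cover either. Facts \eqref{e-N} and \eqref{e-reflect} can fail once edges in both directions are allowed, and Lemma~\ref{l-power} needs the loops to make each $g_{\bar a}$ a homomorphism. It would be interesting to know whether a suitable quotient governs the complexity in those classes too.

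\begin{thebibliography}{99}

\bibitem{APT79}
B.~Aspvall, M.~F. Plass and R.~E. Tarjan.
A linear-time algorithm for testing the truth of certain quantified Boolean formulas.
\emph{Information Processing Letters}, 8(3):121--123, 1979.

\bibitem{BBCJK}
F.~B\"orner, A.~A. Bulatov, H.~Chen, P.~Jeavons and A.~A. Krokhin.
The complexity of constraint satisfaction games and QCSP.
\emph{Information and Computation}, 207(9):923--944, 2009.

\bibitem{Bu17}
A.~A. Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{Proc.\ FOCS 2017}, pages 319--330.

\bibitem{DMM17}
P.~Dapi\'c, P.~Markovi\'c and B.~Martin.
Quantified constraint satisfaction problem on semicomplete digraphs.
\emph{ACM Transactions on Computational Logic}, 18(1):2:1--2:47, 2017.

\bibitem{Ga67}
T.~Gallai.
Transitiv orientierbare Graphen.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 18:25--66, 1967.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
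\emph{Computers and Intractability}.
W.~H. Freeman, 1979.

\bibitem{Im88}
N.~Immerman.
Nondeterministic space is closed under complementation.
\emph{SIAM Journal on Computing}, 17(5):935--938, 1988.

\bibitem{La06}
B.~Larose.
Taylor operations on finite reflexive structures.
\emph{International Journal of Mathematics and Computer Science}, 1(1), 2006.

\bibitem{LMMPSZ}
B.~Larose, P.~Markovi\'c, B.~Martin, D.~Paulusma, S.~Smith and S.~\v{Z}ivn\'y.
QCSP on reflexive tournaments.
\emph{ACM Transactions on Computational Logic}, 23(3), 2022. arXiv:2104.10570.

\bibitem{LMP19}
B.~Larose, B.~Martin and D.~Paulusma.
Surjective H-colouring over reflexive digraphs.
\emph{ACM Transactions on Computation Theory}, 11(1):3:1--3:21, 2019. arXiv:1709.09486.

\bibitem{Ma80}
S.~B. Maurer.
The king chicken theorems.
\emph{Mathematics Magazine}, 53(2):67--80, 1980.

\bibitem{Sz88}
R.~Szelepcs\'enyi.
The method of forced enumeration for nondeterministic automata.
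\emph{Acta Informatica}, 26(3):279--284, 1988.

\bibitem{Zh20}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
\emph{Journal of the ACM}, 67(5):30:1--30:78, 2020.

\bibitem{ZM20}
D.~Zhuk and B.~Martin.
QCSP monsters and the demise of the Chen Conjecture.
In \emph{Proc.\ STOC 2020}, pages 91--104.

\end{thebibliography}

\end{document}
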